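# Homomorphisms between Wakimoto modules and between Fock modules of $\mathcal W$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every positive rational shifted level, we decide which pairs of Wakimoto modules over an affine Lie algebra admit a nonzero homomorphism, and we compute all Hom and Ext spaces between them. The answer differs from the one predicted by the semi-infinite Bruhat order. We also solve the existence problem for Fock modules of principal $\mathcal W$-algebras at these levels.

## §1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra and $\widehat{\mathfrak g}$ its untwisted affinization. The Wakimoto modules [FFr] are the affine counterparts of principal series and twisted Verma modules. Homomorphisms between them, and between Fock modules of the principal $\mathcal W$-algebra, underlie the free field approach to conformal field theory. In the finite-dimensional setting, Abe [Ab] gave a combinatorial criterion for the existence of a homomorphism and showed that all Ext groups vanish when Hom does. We solve the affine problem at the levels $k$ with
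$$\kappa=k+h^\vee\in\mathbb Q_{>0}.$$
We assume this throughout. These levels include all integrable and admissible ones. They are the only noncritical levels at which Wakimoto modules can have infinite length.

We fix notation. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, with roots $\Delta\supset\Delta^+$, Weyl group $W$ and longest element $w_0$. Normalize the invariant form so that long roots have squared length $2$. Put $\check\beta=2\beta/\langle\beta,\beta\rangle$ and $\kappa_\beta=2\kappa/\langle\beta,\beta\rangle$. Let $\rho$ and $\check\rho$ be the half sums of the positive roots and coroots.

For $\lambda\in\mathfrak h^*$, let $M(\lambda)$, $M^\vee(\lambda)$, $L(\lambda)$ and $\mathbb W(\lambda)$ be the Verma, dual Verma, simple and Wakimoto modules of level $k$ and highest $\mathfrak h$-weight $\lambda-\rho$. The degree operator acts by $-L_0$. Our convention is that the top degree of $\mathbb W(\lambda)$ is a dual Verma module over $\mathfrak g$. Ext groups are taken in the category $\mathcal O$ of weight modules that are locally finite for the affine Borel subalgebra.

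For $\beta\in\Delta^+$ define two relations on $\mathfrak h^*$:
$$
\begin{aligned}
x\to_\beta x-m\beta\quad&\text{if } m\in\mathbb Z_{>0}\text{ and }\langle x,\check\beta\rangle-m\in\kappa_\beta\mathbb Z,\\
x\Rightarrow_\beta x+m\kappa_\beta\beta\quad&\text{if } m\in\mathbb Z_{>0}\text{ and }\langle x,\check\beta\rangle+m\kappa_\beta\in\mathbb Z.
\end{aligned}
$$
Choose a reduced expression $w_0=s_{\alpha_1}\cdots s_{\alpha_l}$ and let $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. A *chain* from $\lambda$ to $\mu$ is a sequence $c=(\lambda=x_0,\dots,x_l=\mu)$ in which, for each $j$, either $x_j=x_{j-1}$ or $x_{j-1}\to_{\beta_j}x_j$. Let $r(c)$ be the number of $j$ with $x_j\ne x_{j-1}$. Let $A(\lambda)$ be the set of endpoints of chains from $\lambda$. Define $A^\vee(\lambda)$ in the same way using $\Rightarrow$. Both sets will turn out to be independent of the reduced expression.

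**Theorem 1.1.** *For $\lambda,\mu\in\mathfrak h^*$, the following are equivalent.*

1. $\operatorname{Hom}(\mathbb W(\lambda),\mathbb W(\mu))\ne0$.
2. $\operatorname{Ext}^i_{\mathcal O}(\mathbb W(\lambda),\mathbb W(\mu))\neq0$ *for some* $i$.
3. $\mu\in A(\lambda)$.

To give the dimensions we need a variety. Let $\widehat\Delta_\lambda$ be the set of real roots $\beta+n\delta$ with $\langle\lambda,\check\beta\rangle+n\kappa_\beta\in\mathbb Z$. Let $\Delta_\lambda$ be the set of $\beta$ that occur, and $\Delta^+_\lambda=\Delta_\lambda\cap\Delta^+$. The corresponding reflections $x\mapsto x-(\langle x,\check\beta\rangle+n\kappa_\beta)\beta$ generate the integral Weyl group $\widehat W_\lambda$. The orbit $\Lambda=\widehat W_\lambda\lambda$ indexes a block of $\mathcal O$.

In $V=\mathbb R\Delta_\lambda$, the hyperplanes $\langle\beta,\cdot\rangle+n=0$ with $\beta+n\delta\in\widehat\Delta_\lambda$ are the walls of an affine reflection group. Hence $V$ is the standard apartment of $G(\mathcal K)$, where $\mathcal K=\mathbb C((t))$ and $G$ is a simply connected semisimple group whose roots are positive multiples of those in $\Delta_\lambda$. Identify $x\in\Lambda$ with the orthogonal projection of $x/\kappa$ to $\mathbb C\Delta_\lambda$, which lies in $V$. The orbit $G(\mathcal K)\lambda$ in the building is a partial affine flag variety. In it put
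$$Z(\lambda,\mu)=N^-(\mathcal K)\lambda\cap N^+(\mathcal K)\mu\qquad(\mu\in\Lambda),$$
where $N^\pm\subset G$ are the maximal unipotent subgroups attached to $\pm\Delta^+_\lambda$. This is a variety of finite type. We write $\operatorname{Gr}_m$ for the weight $m$ part of a mixed Hodge structure.

**Theorem 1.2.** *For $\mu\in\Lambda$ and all $i$,*
$$\operatorname{Ext}^i_{\mathcal O}(\mathbb W(\lambda),\mathbb W(\mu))\simeq\bigoplus_n\operatorname{Gr}_{n-i}H^n_c(Z(\lambda,\mu),\mathbb C).$$
*The dimension of this space is at most $\sum_c\binom{r(c)}i$, summed over the chains from $\lambda$ to $\mu$. The space $\operatorname{Hom}(\mathbb W(\lambda),\mathbb W(\mu))$ is dual to the span of the algebraic cycles in the Borel–Moore homology of $Z(\lambda,\mu)$.*

The *semi-infinite Bruhat order* is generated by the relations $\to_\beta$, applied in any order and with repetitions.

**Corollary 1.3.** *Let $\kappa\in\mathbb Z_{>0}$ and let $\lambda$ be an integral weight.*

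1. *If $\alpha$ is simple and $\langle\lambda,\check\alpha\rangle\notin\kappa_\alpha\mathbb Z$, then $\operatorname{Hom}(\mathbb W(\lambda),\mathbb W(\lambda-\kappa_\alpha\alpha))=0$, although two steps $\to_\alpha$ lead from $\lambda$ to $\lambda-\kappa_\alpha\alpha$.*
2. *If $\mathfrak g$ has rank at least two, then $\dim\operatorname{Hom}(\mathbb W(\lambda),\mathbb W(\mu))$ is unbounded as $\mu$ varies.*
3. *If $\mathfrak g$ is simply laced and $\kappa=1$, this dimension is Kostant's partition function of $\lambda-\mu$.*

Let $\mathcal W$ be the universal principal $\mathcal W$-algebra of level $k$. Let $F(\lambda)$ be the Heisenberg factor of $\mathbb W(\lambda+\kappa\check\rho)$, regarded as a $\mathcal W$-module through the Miura map. With this normalization the highest weight of $F(\lambda)$ depends only on $W\lambda$.

**Theorem 1.4.** *There is a nonzero $\mathcal W$-homomorphism $F(\lambda)\to F(\mu)$ if and only if $w\mu\in A^\vee(\lambda')$ for some $\lambda'\in A(\lambda)$ and some $w\in W$ with $\Delta_\lambda^+\subset w\Delta^+$.*

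For $\kappa\notin\mathbb Q_{\ge0}$, Arakawa [Ar2, Proposition 4.10] reduced the problem for Wakimoto modules to that for Verma modules. There the Hom spaces have dimension at most one and are governed by the semi-infinite Bruhat order. He conjectured the same answer for the orbit of a regular dominant integral weight, and proved it for covering relations [Ar2]. This existence criterion had been proposed earlier by Bouwknegt, McCarthy and Pilch [BMP, (3.11)]. Corollary 1.3 shows that both the criterion and the bound fail.

For $\mathfrak g=\mathfrak{sl}_2$ the structure of our modules is known from Bernard–Felder [BF], Feigin–Fuchs [FFu] and Tsuchiya–Kanie [TK]. In higher rank, families of homomorphisms have been constructed from screening operators [BMP, RSW]. Theorem 1.2 resembles the description of extensions of Verma modules by Richardson varieties (see [Vi]).

The main step is to identify Wakimoto modules with the weight functors of Mirković and Vilonen [MV] under Fiebig's description of $\mathcal O$ [Fi2]. We do this by reduction to codimension one, following the method of [AJS]. Lemma 2.1 adapts Kamnitzer's strata [Ka], and Lemma 2.2 uses Bondarko's weight complexes [Bo].

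## §2. General theory

In this section $G$ is any simply connected semisimple complex group, with maximal torus $T$, apartment $V$ and affine Weyl group $\widehat W$. Affine roots are affine functions on $V$, and the root subgroup $U_a$ fixes $v\in V$ exactly when $a(v)\ge0$. Fix an alcove, with Iwahori subgroup $I$, and a $\widehat W$-orbit $\Lambda\subset V$. Then $X=G(\mathcal K)\Lambda$ is a partial affine flag variety with $X^T=\Lambda$.

For a positive system $\Psi$ of roots of $G$, let $N_\Psi$ be the corresponding unipotent group and put $S^\Psi_x=N_\Psi(\mathcal K)x$. These orbits partition $X$. They are the attracting sets of a cocharacter positive on $\Psi$. The closure of $S_x^\Psi$ meets $S^\Psi_y$ only if $y\in x+\mathbb R_{\ge0}\Psi$.

Enumerate $\Psi=\{\beta_1,\dots,\beta_l\}$ so that every
$$\Psi_j=\{\beta_1,\dots,\beta_j,-\beta_{j+1},\dots,-\beta_l\}$$
is a positive system. A *$\Psi$-chain* is a sequence $c=(x_0,\dots,x_l)$ in which either $x_j=x_{j-1}$, or $x_j=s_ax_{j-1}$ for an affine root $a$ with gradient $\beta_j$ and $a(x_{j-1})>0$. Define $r(c)$ as before. Let $p_j$ be the midpoint of $x_{j-1}$ and $x_j$. Write its stabilizer in $U_{-\beta_j}(\mathcal K)\simeq\mathcal K$ as $t^{e_j(c)}\mathbb C[[t]]$.

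**Lemma 2.1.** *The intersection $Z=S^{-\Psi}_x\cap S^\Psi_y$ is of finite type. It has a filtration by closed subvarieties whose successive differences $Z_c$ are indexed by the $\Psi$-chains from $x$ to $y$. There is a torsor over $Z$, under a unipotent group, in which the preimage of $Z_c$ is the product of $(\mathbb C^\times)^{r(c)}$ and an affine space. The number $\dim Z_c+\sum_je_j(c)$ is independent of $c$.*

*Proof.* For $z\in X$, define $x_j(z)\in\Lambda$ by $z\in S^{\Psi_j}_{x_j(z)}$. Let $Z_c$ be the set on which this sequence equals $c$. The closure relations give the required filtration.

Let $\pi_j(z)$ be the limit of $z$ under a cocharacter that is zero on $\beta_j$ and positive on $\Psi_{j-1}\cap\Psi_j$. The map $\pi_j$ commutes with $U_{\pm\beta_j}(\mathcal K)$. It restricts to morphisms
$$S^{\Psi_{j-1}}_v\to U_{-\beta_j}(\mathcal K)v,\qquad S^{\Psi_j}_v\to U_{\beta_j}(\mathcal K)v\qquad(v\in\Lambda).$$
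In particular $x_j(z)=x_j(\pi_jz)$.

Suppose that $u\in U_{-\beta_j}(\mathcal K)$ does not fix $v$, and let $b$ be the affine root given by its leading term. Then $b(v)<0$, and the Bruhat decomposition in $SL_2(\mathcal K)$ gives $uv\in U_{\beta_j}(\mathcal K)s_bv$. Therefore only chains occur. There are finitely many chains from $x$ to $y$, since $\Lambda$ is discrete. For a chain $c$, the set
$$B_j=\{u\in U_{-\beta_j}(\mathcal K): ux_{j-1}\in S_{x_j}^{\Psi_j}\}$$
is $t^{e_j(c)}\mathbb C[[t]]$ if $x_j=x_{j-1}$, and $t^{e_j(c)}\mathbb C[[t]]^\times$ otherwise.

Write $u\in N_{-\Psi}(\mathcal K)$ uniquely as $u_l\cdots u_1$ with $u_j\in U_{-\beta_j}(\mathcal K)$, and put $z_j=u_j\cdots u_1x$. Since $-\beta_i\in\Psi_j$ for $i>j$, we have $x_j(ux)=x_j(z_j)$. If $z_{j-1}\in S^{\Psi_{j-1}}_{x_{j-1}}$, write $\pi_j(z_{j-1})=v_jx_{j-1}$ with $v_j\in U_{-\beta_j}(\mathcal K)$. Choosing $v_j$ in a fixed linear complement to the stabilizer makes it a regular function of $z_{j-1}$. Then $ux\in Z_c$ if and only if, successively, $u_jv_j\in B_j$ for all $j$.

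By induction on $j$, all such $u_j$ and $v_j$ are bounded. Choose a $T(\mathcal K)$-conjugate $N_1$ of $N_{-\Psi}(\mathbb C[[t]])$ containing them for all $c$. Choose a congruence subgroup $N_2$ of $N_1$ that fixes $x$ and whose root subgroups preserve the $B_j$. Then $Z\subset N_1x$, and the orbit map $N_1/N_2\to N_1x$ gives the torsor. The coordinates $u_jv_j$ identify the preimage of $Z_c$ with $\prod_jB_j/(N_2\cap U_{-\beta_j}(\mathcal K))$. All assertions follow. ∎

For a variety $Q$ put
$$h_i(Q)=\bigoplus_n\operatorname{Gr}_{i-n}H_n^{BM}(Q,\mathbb C).$$
These groups vanish for $i<0$ and have long exact localization sequences. They are unchanged on passing to a torsor under a unipotent group. For $Q=(\mathbb C^\times)^r\times\mathbb C^d$ we have $\dim h_i(Q)=\binom ri$. Thus, in Lemma 2.1,
$$\dim h_i(Z)\le\sum_c\binom{r(c)}i,\qquad h_0(Z)=\sum_c\mathbb C\,[\overline{Z_c}].\tag{2.1}$$
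For any $Q$, all cycle classes lie in $h_0(Q)$, and the classes of the irreducible components are linearly independent.

Let $\mathrm{IC}_x$ be the intersection complex of $\overline{Ix}$, normalized to be $\mathbb C$ on $Ix$. Let $E$ be the linear category with object set $\Lambda$ and morphisms $E(x,y)=\operatorname{Hom}^\bullet(\mathrm{IC}_x,\mathrm{IC}_y)$. An $E$-module is a covariant linear functor to ungraded vector spaces.

From now on, $Z$ and $Z'$ denote fixed points or orbits of the form $S_x^\Psi$. Define $E$-modules
$$M_Z(y)=H^\bullet_Z(X,\mathrm{IC}_y),\qquad M^Z(y)=H_c^\bullet(Z,\mathrm{IC}_y).$$
These spaces and the $E(x,y)$ vanish in odd degrees and are pure of weight equal to the degree. Indeed, $\mathrm{IC}_y$ is a summand of the direct image of the constant sheaf on a Bott–Samelson variety. The fibers have affine pavings, and the preimage of $S_x^\Psi$ is a union of Białynicki-Birula cells.

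Consequently the equivariant versions of these spaces, for $\widehat T=T\times\mathbb C^\times$ with the second factor acting by loop rotation, are free over $H^\bullet_{\widehat T}(\mathrm{pt})$. They specialize to the ordinary ones. Braden's theorem [Br] gives, also equivariantly, the isomorphism in
$$\mathbb W_x^\Psi:=M^{S_x^\Psi}\simeq M_{S_x^{-\Psi}}.\tag{2.2}$$

Let $\omega$ be a point of the closed base alcove, with stabilizer $P_\omega\supset I$. Let $E_\omega\subset E$ be the full subcategory of those $x$ for which $\overline{Ix}$ is $P_\omega$-stable. Let $P$ be either $P_\omega$ or the pro-unipotent radical $I^+$ of $I$. For a $P$-stable finite union $Y$ of Schubert varieties, put
$$Q_Y=\{(g,z)\in\overline P\times(Z\cap Y): gz\in Z'\}.$$
Here $\overline P$ is the quotient of $P$ by a congruence subgroup acting trivially on $Y$. Its choice does not affect $h_i(Q_Y)$.

**Lemma 2.2.** *With limits taken under proper direct image:*

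1. *For $P=P_\omega$, the space $\operatorname{Hom}_{E_\omega}(M_Z,M^{Z'})$ is dual to $\varinjlim_Yh_0(Q_Y)$.*
2. *For $P=I^+$, the space $\operatorname{Ext}^i_E(M_Z,M^{Z'})$ is dual to $\varinjlim_Yh_i(Q_Y)$.*

*Proof.* The components of $M^{Z'}$ are finite-dimensional, so $\operatorname{Ext}^i(M_Z,M^{Z'})$ is dual to $\operatorname{Tor}_i((M^{Z'})^*,M_Z)$. By the bar resolution, this Tor group is the direct limit of the Tor groups over the finite subcategories $E_Y$ of objects lying in $Y$. We compute the latter.

For complexes $\mathcal A,\mathcal B$ of mixed Hodge modules on $Y$, put
$$h_i(\mathcal A,\mathcal B)=\bigoplus_n\operatorname{Gr}_{n+i}H^n(Y,R\mathcal Hom(\mathcal A,\mathcal B)).$$
Triangles give long exact sequences of these groups. They vanish for $i<0$ if $\mathcal A$ has weights $\le0$ and $\mathcal B$ has weights $\ge0$.

Let $d=\dim\overline P$, let $m:\overline P\times(Z\cap Y)\to Y$ be the action, and put $\mathcal A=m_!\mathbb C[2d](d)$. Let $\mathcal B$ be the $*$-extension of the dualizing complex of $Z'\cap Y$. These have weights $\le0$ and $\ge0$, respectively. For $y\in E_Y$, adjunction, base change and the equivariance of $\mathrm{IC}_y$ give
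$$
\begin{gathered}
h_i(\mathcal A,\mathcal B)=h_i(Q_Y),\qquad\operatorname{Hom}^\bullet(\mathrm{IC}_y,\mathcal B)=M^{Z'}(y)^*,\\
\operatorname{Hom}^\bullet(\mathcal A,\mathrm{IC}_y)=H^\bullet(\overline P)\otimes M_Z(y).
\end{gathered}
$$
The group $\overline P$ is connected and linear, so $H^n(\overline P)$ has weights $>n$ for $n>0$. Hence restriction to $1\in\overline P$ identifies the module $y\mapsto h_0(\mathcal A,\mathrm{IC}_y)$ with $M_Z$. If $P=I^+$, then also $h_i(\mathcal A,\mathrm{IC}_y)=0$ for $i>0$.

The complex $\mathcal A$ is equivariant and the $P$-orbits are simply connected. So $\mathcal A$ lies in the triangulated category generated by the $\mathrm{IC}_y\otimes H$, with $y\in E_Y$ and $H$ a pure Hodge structure. The objects of weight zero in this category are sums of shifts of generators, and there are no morphisms of positive degree between them [Sa, §4.5]. They therefore form the heart of a weight structure [Bo, Theorem 4.3.2]. We obtain triangles
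$$\mathcal A_j\to\mathcal P_j\to\mathcal A_{j+1}\to\qquad(\mathcal A_0=\mathcal A),$$
with $\mathcal P_j$ of weight zero and $\mathcal A_j$ of weights $\le0$. The $\mathcal P_j$ form a complex.

Let $\mathcal C$ be $\mathcal B$ or some $\mathrm{IC}_y$. Purity gives $h_i(\mathcal P_j,\mathcal C)=0$ for $i\neq0$, and the long exact sequences then give
$$H_i\bigl(h_0(\mathcal P_\bullet,\mathcal C)\bigr)=h_i(\mathcal A,\mathcal C).$$
Thus $y\mapsto h_0(\mathcal P_\bullet,\mathrm{IC}_y)$ is a complex of projective $E_Y$-modules with $H_0=M_Z$. It is a resolution when $P=I^+$. By Yoneda's lemma, its tensor product with $(M^{Z'})^*$ is $h_0(\mathcal P_\bullet,\mathcal B)$. Hence $\operatorname{Tor}_0=h_0(Q_Y)$ in both cases, and $\operatorname{Tor}_i=h_i(Q_Y)$ in the second.

For $Y\subset Y'$ there are natural maps $\mathcal A'\to\mathcal A$ and $\mathcal B\to\mathcal B'$, which induce the direct image on $h_i(Q_Y)$. The first extends to a map $\mathcal P'_\bullet\to\mathcal P_\bullet$, because there are no morphisms from weights $<0$ to weight $0$. So our identifications are compatible with the limit. ∎

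**Theorem 2.3.** *Let $x,y\in\Lambda$ and let $\Psi,\Psi'$ be positive systems.*

1. *The space $\operatorname{Ext}^i_E(\mathbb W_x^\Psi,\mathbb W_y^\Psi)$ is dual to $h_i(S^{-\Psi}_x\cap S_y^\Psi)$.*
2. *The following are equivalent.*
   - (a) $\operatorname{Hom}_{E_\omega}(\mathbb W_x^\Psi,\mathbb W_y^{\Psi'})\ne0$.
   - (b) *Some $P_\omega$-orbit meets both $S_x^{-\Psi}$ and $S_y^{\Psi'}$.*
   - (c) *For some $\sigma\in\widehat W$ whose linear part takes $\Psi'$ to $\Psi$, there are $\Psi$-chains from $x$ to $\sigma y$ and from $\omega$ to $\sigma\omega$.*

*Proof.* We apply Lemma 2.2 with $Z=S_x^{-\Psi}$ and $Z'=S_y^{\Psi'}$, using (2.2).

(1) Here $\Psi'=\Psi$. Every $g\in\overline{I^+}$ factors uniquely as $g_+g_-$, with $g_+$ coming from $N_\Psi(\mathcal K)$ and $g_-$ from $T(\mathbb C[[t]])N_{-\Psi}(\mathcal K)$. The first factor preserves $Z'$ and the second preserves $Z$. So $(g,z)\mapsto(g,g_-z)$ identifies $Q_Y$ with $\overline{I^+}\times(Z\cap Z'\cap Y)$. By Lemma 2.1, $Z\cap Z'\subset Y$ for large $Y$.

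(2) If (b) fails, every $Q_Y$ is empty. Thus (a) implies (b).

Let $v$ be the Weyl group element with $v\Psi'=\Psi$. The set $\Omega=N_{-\Psi}T\dot vN_{\Psi'}$ is a translate of the big cell of $G$, so it is the nonvanishing locus of a regular function $f$. If $g^{-1}\in\Omega(\mathcal K)$, write $g^{-1}=n\dot\sigma n'$ accordingly, where $\dot\sigma\in T(\mathcal K)\dot v$ represents $\sigma\in\widehat W$. Then
$$Z\cap g^{-1}Z'=n\,(S^{-\Psi}_x\cap S^\Psi_{\sigma y}).\tag{2.3}$$
Moreover, $g\in P_\omega$ if and only if $n^{-1}\omega=\dot\sigma n'\omega$. For given $\sigma$, such $n,n'$ exist exactly when $S_\omega^{-\Psi}\cap S^\Psi_{\sigma\omega}\ne\emptyset$ in the flag variety $G(\mathcal K)\omega$. Lemma 2.1, applied to both flag varieties, now shows that (c) implies (b).

Assume (b), and take $g\in P_\omega$ and $z\in Z$ with $gz\in Z'$. The stabilizer of $z$ in $P_\omega$ is $t$-adically open in $G(\mathcal K)$, hence Zariski dense. Multiplying $g$ by an element of it, we may assume $g^{-1}\in\Omega(\mathcal K)$. The previous paragraph then gives (c).

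It remains to deduce (a). Put $e=\operatorname{val}f(g^{-1})$ and
$$P^e=\{g'\in P_\omega:\operatorname{val}f(g'^{-1})\le e\}.$$
This is the preimage of a Zariski open subset of $\overline P$, for $\overline P$ large. Every function in $\mathbb C[\Omega]=\mathbb C[G][1/f]$ is bounded on $(P^e)^{-1}$. Hence, on $P^e$, the element $n$ is bounded and $\sigma$ takes finitely many values.

By (2.3) and Lemma 2.1, all the sets $Z\cap g'^{-1}Z'$ with $g'\in P^e$ lie in a single $Y$. So the part $Q^e$ of $Q_{Y'}$ over $P^e$ is a nonempty open subset that is independent of $Y'\supset Y$. Take an irreducible component of $Q^e$. The class of its closure in $h_0(Q_Y)$ has nonzero restriction to $Q^e$, and the same holds for its image in every $h_0(Q_{Y'})$. Hence the limit is nonzero, and (a) follows. ∎

## §3. Proof of the main theorems

We apply §2 to the group $G$ and the orbit $\Lambda$ of §1. The base alcove is the one on which the positive roots in $\widehat\Delta_\lambda$ are positive. A positive system of $\Delta$ gives one for $G$ by intersection with $\Delta_\lambda$. With the induced enumeration, the chains of §1 are the $\Delta^+$-chains of §2.

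Let $R$ be the completion at the origin of the symmetric algebra of the affine Cartan subalgebra. Let $\mathcal O_{R,\Lambda}$ be the deformed block, in which all weights are shifted by the tautological $R$-valued weight [Fi1]. It contains the deformed Verma modules $M_R(x)$ for $x\in\Lambda$. Since $\kappa>0$, it is generated by their projective covers $P_R(x)$, which have finite Verma flags. The functor $\operatorname{Hom}(P_R(x),-)$ is a direct summand of a weight space functor.

The invariant form embeds $H^\bullet_{\widehat T}(\mathrm{pt})$ in $R$, sending an affine root $a$ to a multiple of the coroot $\check a$. Let $E_R$ be the equivariant version of $E$ with scalars extended to $R$. We use the following known result.

**(F)** *The category $\mathcal O_{R,\Lambda}$ is $R$-linearly equivalent to the category of $E_R$-modules, with $P_R(x)$ corresponding to $E_R(x,-)$. In particular, the undeformed block is equivalent to the category of $E$-modules.*

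Indeed, by [Fi2, §7] the $P_R(x)$ correspond, fully faithfully, to the global sections of the Braden–MacPherson sheaves on the moment graph of $\Lambda$. This is the moment graph of $X$, so these sections are the equivariant cohomology groups of the $\mathrm{IC}_x$ [BM]. Taking cohomology is fully faithful on the $\mathrm{IC}_x$ by [Gi], and the equivariant form of this follows from the graded Nakayama lemma. Finally, Verdier duality identifies $E_R$ with its opposite.

Call an $E_R$-module $N$ an *$x$-lattice* if every $N(y)$ is free of finite rank and $N\otimes\operatorname{Frac}R\simeq M_R(x)\otimes\operatorname{Frac}R$. Then $N(x)$ has rank one. We embed all $x$-lattices in $M_R(x)\otimes\operatorname{Frac}R$ so that their components at $x$ agree.

Let $\mathfrak p\subset R$ be a prime of height one, with residue field $k(\mathfrak p)$. Call $N$ *minimal at $\mathfrak p$* if $N\otimes k(\mathfrak p)$ has no nonzero quotient that vanishes at $x$. Call it *maximal at $\mathfrak p$* if $N\otimes k(\mathfrak p)$ has no nonzero submodule that vanishes at $x$.

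If $N$ is minimal, then $N_{\mathfrak p}$ is generated by its component at $x$. So $N_{\mathfrak p}\subset N'_{\mathfrak p}$ for every $x$-lattice $N'$. If $N$ is maximal, the opposite inclusion holds. Otherwise there would be $u\in N'_{\mathfrak p}\setminus N_{\mathfrak p}$ with $\varpi u\in N_{\mathfrak p}$, for a uniformizer $\varpi$, and the class of $\varpi u$ would generate a nonzero submodule vanishing at $x$.

Call $\mathfrak p$ *special, with root $\beta$*, if $\mathfrak p=(\check a)$ for a positive $a=\beta+n\delta\in\widehat\Delta_\lambda$ with $a(x)>0$. An $x$-lattice has *type $(x,\Psi)$* if it is maximal at the special primes with root in $\Psi$ and minimal at all other primes of height one. A free $R$-module is the intersection of its localizations at such primes. Hence there is at most one lattice of each type.

Let $\mathbb W^+(x)$ be the opposite Wakimoto module with the same highest weight as $\mathbb W(x)$. On it, $\mathfrak n_-[t,t^{-1}]$ acts through the $\beta\gamma$-system (see [FFr] and [Fr, Chapter 6]).

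**Lemma 3.1.** *The equivariant version of $\mathbb W_x^\Psi$, extended to $R$, has type $(x,\Psi)$. Under* (F),
$$M(x)\simeq M_{\{x\}},\qquad M^\vee(x)\simeq M^{\{x\}},\qquad\mathbb W(x)\simeq\mathbb W_x^{\Delta^+},\qquad\mathbb W^+(x)\simeq\mathbb W_x^{-\Delta^+}.$$

*Proof.* The free field formulas are polynomial in the level and the weight. So $\mathbb W(x)$ has an $R$-free deformation $\mathbb W_R(x)$ with the character of $M_R(x)$. Verma modules over $\operatorname{Frac}R$ are simple, so this deformation is an $x$-lattice.

If $\mathfrak p$ is not special, then $M_R(x)\otimes k(\mathfrak p)$ is simple by [KK]. All $x$-lattices then agree at $\mathfrak p$, and they are both minimal and maximal there. If $\mathfrak p=(\check a)$ is special with root $\beta$, there are exactly two composition factors [KK, Fi1]. Their parameters are $x$ and $s_ax=x-m\beta$, with $m>0$, and only the second vanishes at $x$.

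The module $\mathbb W(x)$ is free over $t^{-1}\mathfrak n[t^{-1}]$, and the $\mathfrak h$-weights of its coinvariants lie in $x-\rho-\mathbb Z_{\ge0}\Delta^+$. It is cofree over $\mathfrak n[t]$, and the $\mathfrak h$-weights of its invariants lie in $x-\rho+\mathbb Z_{\ge0}\Delta^+$ [FFr]. Both algebras act only on the $\beta\gamma$-factor, so the same holds over $k(\mathfrak p)$. Thus the factor with parameter $x-m\beta$ cannot be a quotient if $\beta<0$, and cannot be a submodule if $\beta>0$. Hence $\mathbb W_R(x)$ has type $(x,\Delta^+)$.

The same argument with $\mathfrak n_-[t^{-1}]$ and $t\mathfrak n_-[t]$ shows that $\mathbb W^+_R(x)$ has type $(x,-\Delta^+)$. Clearly $M_R(x)$ is everywhere minimal and $M^\vee_R(x)$ is everywhere maximal.

We turn to the geometric modules, taken equivariantly and extended to $R$. By parity, restriction from $\overline{Ix}$ to $Ix$ gives a surjection $E_R(x,y)\to M_{\{x\}}(y)$ [JMW, Corollary 2.9]. So $M_{\{x\}}$ is generated by its rank one component at $x$.

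Over $\operatorname{Frac}R$ the category is semisimple, so $M_{\{x\}}$ becomes a simple Verma module, with some parameter $y$. That Verma module is nonzero at $x$, which gives $y\in\overline{Ix}$. Also $M_{\{x\}}(y)\neq0$, which gives $x\in\overline{Iy}$. Hence $y=x$, and $M_{\{x\}}$ is an everywhere minimal $x$-lattice. By the localization theorem, $M^{\{x\}}$ and $\mathbb W_x^\Psi$ are $x$-lattices too. By Verdier duality, $M^{\{x\}}$ is everywhere maximal.

Finally, let $\mathfrak p=(\check a)$ be special with root $\beta$. If $\Psi'$ is a positive system containing $\beta$, the fixed locus of $(\ker a)^\circ\subset\widehat T$ in $S_x^{\Psi'}$ is $U_ax=\{x\}$. Apply the localization theorem to the appropriate side of (2.2). At $\mathfrak p$, the module $\mathbb W_x^\Psi$ is isomorphic to $M^{\{x\}}$ if $\beta\in\Psi$, and to $M_{\{x\}}$ if $\beta\in-\Psi$. So it has type $(x,\Psi)$. Uniqueness of the lattices and specialization finish the proof. ∎

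*Proof of Theorems 1.1 and 1.2.* If $\mu\notin\Lambda$, the modules lie in different blocks and all three conditions of Theorem 1.1 fail. Let $\mu\in\Lambda$. By Lemma 3.1 and Theorem 2.3(1), the $i$-th Ext group is dual to $h_i(Z(\lambda,\mu))$. Together with (2.1), this proves Theorem 1.2.

By Lemma 2.1, $Z(\lambda,\mu)$ is nonempty exactly when $\mu\in A(\lambda)$. A nonempty variety has $h_0\ne0$, and the empty one has all $h_i=0$. This proves Theorem 1.1. ∎

*Proof of Corollary 1.3.* (1) A chain from $\lambda$ to $\lambda-\kappa_\alpha\alpha$ could use only the root $\alpha$, and only once. The hypothesis excludes this. For the two steps, take $m\equiv\langle\lambda,\check\alpha\rangle\pmod{\kappa_\alpha}$ with $0<m<\kappa_\alpha$, and then $\kappa_\alpha-m$.

For (2) and (3), note that all real roots are integral. Hence $e_j(c)=\lceil\langle\beta_j,p_j\rangle\rceil$, where $p_j=(x_{j-1}+x_j)/2\kappa$. Let $\rho_j$ be the half sum of $\Psi_j$, for $\Psi=\Delta^+$. Then $\rho_j-\rho_{j-1}=\beta_j$, and $\rho_j+\rho_{j-1}$ is orthogonal to $\beta_j$. Therefore
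$$\kappa\langle\beta_j,p_j\rangle=\langle\rho_j,x_j\rangle-\langle\rho_{j-1},x_{j-1}\rangle,$$
and $\sum_j\langle\beta_j,p_j\rangle=\langle\rho,\lambda+\mu\rangle/\kappa$ is independent of $c$.

By Lemma 2.1, every chain for which all $\langle\beta_j,p_j\rangle$ are integers gives a piece $Z_c$ of maximal dimension. Its closure is an irreducible component. So the number of these chains is a lower bound for $\dim\operatorname{Hom}$.

(2) Every chain with $r(c)=l$ has this property. For large $M$, the number of such chains from $\lambda$ with all step sizes $m\le M$ is at least a positive constant times $M^l$. They have $O(M^{\operatorname{rank}\mathfrak g})$ endpoints, and $l>\operatorname{rank}\mathfrak g$.

(3) Every chain has this property, so the lower bound equals the upper bound in Theorem 1.2. Every step size is allowed, so chains correspond to expressions $\lambda-\mu=\sum m_j\beta_j$ with $m_j\in\mathbb Z_{\ge0}$. ∎

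We now turn to Fock modules. Let $H^i_-$ be the "minus" Drinfeld–Sokolov reduction [FKW]. It is the semi-infinite cohomology of $\mathfrak n_-[t,t^{-1}]$, twisted by a character $\chi$ that is nonzero on the simple root vectors of $\mathfrak n_-$. It takes smooth modules of level $k$ to $\mathcal W$-modules. Put $H=H^0_-$. Call $x$ *antidominant* if $\langle x,\check\beta\rangle\notin\mathbb Z_{>0}$ for all $\beta\in\Delta^+$.

Below, modules in a block of $\mathcal O$ to which $H$ is applied have finite-dimensional weight spaces. We use these results of Arakawa [Ar1, §7].

- **(D1)** On such modules $H^i_-=0$ for $i\ne0$. In particular $H$ is exact.
- **(D2)** $H(L(x))\neq0$ if and only if $x$ is antidominant.
- **(D3)** $H(M(x))$ is the Verma module of $\mathcal W$ with highest weight $Wx\in\mathfrak h^*/W$. For antidominant $x$, the module $H(M^\vee(x))$ is the dual Verma module with this highest weight.

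Since $\kappa>0$, only finitely many $x\in\Lambda$ have conformal weight below a given bound. So each degree of $H(N)$ involves only finitely many composition factors of $N$. In particular, $H(N)=0$ if and only if $N$ has no antidominant composition factor.

It also follows that the last assertion of (D3) holds for all $x$. Indeed, $M^\vee(x)$ surjects onto $M^\vee(x')$ for an antidominant $x'\in Wx$, and their reductions have the same character.

From now on $\omega=0\in V$. The affine roots vanishing at $\omega$ are the integral roots with $n=0$. Hence the objects of $E_\omega$ are exactly the antidominant elements of $\Lambda$.

**Lemma 3.2.** *Let $N$ and $N'$ be modules in blocks of $\mathcal O$.*

1. *If both lie in the block $\Lambda$, an $E_\omega$-homomorphism $\phi$ between their restrictions induces a map $H(N)\to H(N')$. This map is nonzero if $\phi$ is nonzero, and bijective if $\phi$ is bijective.*
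2. *If $\operatorname{Hom}_{\mathcal W}(H(N),H(N'))\ne0$, there are $x$ and $y\in Wx$ with $\operatorname{Hom}(N,M^\vee(x))\ne0$ and $\operatorname{Hom}(M(y),N')\ne0$.*

*Proof.* (1) Let $N''\subset N\oplus N'$ be the $E$-submodule generated by the graph of $\phi$. Its restriction to $E_\omega$ is that graph. The exact functors $H$ and restriction to $E_\omega$ kill the same modules. So $H(N'')\to H(N)$ is bijective, and $H(N'')\to H(N')$ has the stated properties.

(2) Let $\widehat{\mathfrak n}_-$ be the negative nilpotent part of $\widehat{\mathfrak g}$. Lift a weight basis of $N/\widehat{\mathfrak n}_-N$ to $N$, ordered by increasing depth. These generators define an exhaustive increasing filtration of $N$. Its successive quotients are quotients of modules $M(x)$ with $\operatorname{Hom}(N,M^\vee(x))\ne0$.

Dually, $N'$ has a decreasing filtration whose successive quotients embed in modules $M^\vee(y)$ with $\operatorname{Hom}(M(y),N')\neq0$. Both filtrations are finite in each degree and remain so after applying $H$. A nonzero map $H(N)\to H(N')$ therefore gives a nonzero map $H(M(x))\to H(M^\vee(y))$ for some such $x,y$. By (D3), $Wx=Wy$. ∎

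**Lemma 3.3.** *For $x\in\mathfrak h^*$ and $u\in W$ we have $H(\mathbb W_{ux}^{u\Delta^+})\simeq F(x)$.*

*Proof.* For $u=w_0$ the left side is $H(\mathbb W^+(w_0x))$, by Lemma 3.1. This case is the usual free field computation of the reduction [FKW, §3]. The differential acts only on the $\beta\gamma$-system and the ghosts, whose cohomology is one-dimensional. The algebra $\mathcal W$ acts on the remaining Heisenberg factor by the Miura map. The spectral flow in the definition of $H_-$ accounts for the shift $\kappa\check\rho$.

It therefore suffices to prove $H(\mathbb W_x^\Psi)\simeq H(\mathbb W^{s\Psi}_{sx})$ for a simple reflection $s=s_\alpha\in W$. Let $\Lambda$ be the block of $x$.

Suppose $\langle x,\check\alpha\rangle\in\mathbb Z$. Then $s$ has a representative in the connected group $P_\omega$, and this representative takes $S_x^\Psi$ to $S^{s\Psi}_{sx}$. The complexes $\mathrm{IC}_y$ with $y\in E_\omega$ are $P_\omega$-equivariant. So the two modules have isomorphic restrictions to $E_\omega$, and Lemma 3.2(1) applies.

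Suppose $\langle x,\check\alpha\rangle\notin\mathbb Z$. We use Enright's functor for a nonintegral root [KT, §2], written in terms of Mathieu's twisted localization [Ma]. Let $e,f$ be the root vectors for $\pm\alpha$. Let $c\in R$ be the deformed value of $\langle x,\check\alpha\rangle$. All elements of $c+\mathbb Z$ are units, so every $N\in\mathcal O_{R,\Lambda}$ equals $\mathbb C[f]\otimes\ker e$.

Let $N^s$ be the submodule of $f^cN[f^{-1}]$ on which $e$ is locally nilpotent. It is generated over $\mathbb C[f]$ by the vectors $f^{p+1}v$, where $v\in\ker e$ has $\check\alpha$-weight $p$. Hence
$$N^s[f^{-1}]=f^cN[f^{-1}],\tag{3.1}$$
and $M_R(y)^s$ has the character of $M_R(sy)$.

Thus $N\mapsto N^s$ is an equivalence $\mathcal O_{R,\Lambda}\to\mathcal O_{R,s\Lambda}$, semilinear for the action of $s$ on $R$, with an inverse of the same form. It takes $L(y)$ to $L(sy)$, hence $P_R(y)$ to $P_R(sy)$. So it preserves minimality and maximality of lattices. Since $\alpha$ is not integral, $s$ preserves the positivity of integral roots. The functor therefore takes type $(x,\Psi)$ to type $(sx,s\Psi)$. Specializing, we get $(\mathbb W_x^\Psi)^s\simeq\mathbb W^{s\Psi}_{sx}$.

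It remains to show that $H(N)\simeq H(N^s)$ for undeformed $N$. Put $\varphi=f+\chi(f)$. It acts injectively on weight modules, and $\operatorname{ad}\varphi$ is nilpotent on $\widehat{\mathfrak g}$. So $N[\varphi^{-1}]$ and $N^\natural=N[\varphi^{-1}]/N$ are smooth modules.

On the reduction complex, the sum of $\varphi$ and the ghost action of $f$ is homotopic to zero. The ghost action is locally nilpotent and commutes with $\varphi$. So this sum is invertible on the complex of $N[\varphi^{-1}]$, which is therefore acyclic. Hence $H(N)\simeq H_-^{-1}(N^\natural)$.

The operator $\varphi$ is invertible on $N[f^{-1}]/N$, so $N^\natural=N[f^{-1}]^\natural$. On this module $\varphi$ is locally nilpotent. The binomial series thus defines an invertible operator $f^c=(\varphi-\chi(f))^c$. Conjugation by it is given by the formula that defines $f^cN[f^{-1}]$, since that identity is polynomial in $c$ and holds for integers. It therefore gives an isomorphism $(f^cN[f^{-1}])^\natural\simeq N^\natural$. By (3.1), $(N^s)^\natural\simeq N^\natural$, and so $H(N^s)\simeq H(N)$. ∎

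*Proof of Theorem 1.4.* We first show that $\operatorname{Hom}_{\mathcal W}(F(\lambda),F(\mu))\neq0$ if and only if there is $u\in W$ with
$$u\mu\in\Lambda,\qquad\operatorname{Hom}_{E_\omega}(\mathbb W_\lambda^{\Delta^+},\mathbb W_{u\mu}^{u\Delta^+})\ne0.\tag{3.2}$$
Sufficiency follows from Lemmas 3.2(1) and 3.3.

For necessity, apply Lemmas 3.3 and 3.2(2) to $\mathbb W(\lambda)$ and $\mathbb W(\mu)$. Their blocks contain $W$-conjugate parameters, so $u\mu\in\Lambda$ for some $u\in W$. Apply the same lemmas to the two modules in (3.2), obtaining $x,y\in\Lambda$ with $y\in Wx$. By Lemmas 3.1 and 2.2(2), the orbit $Ix$ meets $S_\lambda^{-\Delta^+}$ and the orbit $Iy$ meets $S_{u\mu}^{u\Delta^+}$.

Now $y-x\in\mathbb Z\Delta$. The group $\{w\in W:wx-x\in\mathbb Z\Delta\}$ is generated by the $s_\beta$ with $\langle x,\check\beta\rangle\in\mathbb Z$. These reflections have representatives in $P_\omega$, so $P_\omega x=P_\omega y$. Condition (b) of Theorem 2.3 holds, and (3.2) follows.

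By Theorem 2.3(c), condition (3.2) says that there is $\sigma\in\widehat W_\lambda$ with the following properties. Write $v$ for its linear part, $\gamma=\sigma(0)\in V$ and $w=vu$. Then
$$\Delta^+_\lambda\subset w\Delta^+,\qquad\lambda':=w\mu+\kappa\gamma\in A(\lambda),$$
and there is a $\Delta^+$-chain $0=\gamma_0,\dots,\gamma_l=\gamma$ in $V$, with trivial steps at the roots outside $\Delta_\lambda$.

Put $\nu_j=\lambda'-\kappa\gamma_j$ and $\beta=\beta_j$. The $\gamma_j$ lie in the coroot lattice. A nontrivial step has the form $\gamma_j=\gamma_{j-1}-m\check\beta$, where $m=\langle\beta,\gamma_{j-1}\rangle+n>0$ and $\beta+n\delta\in\widehat\Delta_\lambda=\widehat\Delta_{\lambda'}$. We have
$$\nu_j=\nu_{j-1}+m\kappa_\beta\beta,\qquad\langle\nu_{j-1},\check\beta\rangle+m\kappa_\beta=\langle\lambda',\check\beta\rangle+n\kappa_\beta.$$
So these steps correspond exactly to the steps $\nu_{j-1}\Rightarrow_\beta\nu_j$. Hence (3.2) implies $w\mu=\nu_l\in A^\vee(\lambda')$.

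Conversely, let $w$ and $\lambda'$ be as in the theorem. The same formulas turn a sequence of $\Rightarrow$-steps from $\lambda'$ to $w\mu$ into a $\Delta^+$-chain from $0$ to $\gamma=(\lambda'-w\mu)/\kappa$. Let $\sigma$ be the product of its reflections, with linear part $v$, and put $u=v^{-1}w$. Then $u\mu=\sigma^{-1}\lambda'\in\Lambda$, and $\sigma$ satisfies condition (c) of Theorem 2.3. Thus (3.2) holds. ∎
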